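\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fin}[1]{[#1]^{<\omega}}

\begin{document}

\title[Martin's Axiom and products of two Fr\'echet spaces]
{Martin's Axiom, gaps of P-ideals, and\\ products of two Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Martin's Axiom with $\cc>\aleph_2$ implies that there are two countable Fr\'echet topological groups whose product is not M-separable. This answers a question of Dow. We also strengthen Dow's theorem that $\bb=\cc$ and a tight $\omega^\omega$-gap give two countable Fr\'echet spaces with such a product. The hypothesis $\bb=\cc$ is unnecessary, and any nontrivial coherent family can replace the tight gap. Both results rest on a ZFC construction of a Fr\'echet space from a P-ideal. The construction also gives an exact combinatorial criterion for the existence of $\alpha_1$ examples.
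\end{abstract}

\maketitle

\section{Introduction}

All spaces are Hausdorff. A space is \emph{Fr\'echet} if every point in the closure of a set is the limit of a sequence from that set. It is $\alpha_1$ if any countably many sequences converging to a point are all almost contained in a single sequence converging to that point. It is \emph{M-separable} if for all dense sets $D_n$ $(n\in\omega)$ there are finite $F_n\subseteq D_n$ with $\bigcup_nF_n$ dense. By a \emph{bad pair} we mean two countable regular Fr\'echet spaces whose product is not M-separable.

\subsection*{Previous results}
Barman and Dow \cite{BD1} proved that countable Fr\'echet spaces are M-separable and that CH gives a bad pair. Under CH, Miller, Tsaban and Zdomskyy \cite{MTZ} obtained a bad pair of topological groups. There is no bad pair under PFA or in the Cohen model \cite{BD2}. The Open Coloring Axiom (OCA) already excludes bad pairs, while $\mathrm{MA}+\neg\mathrm{CH}$ gives \emph{three} countable Fr\'echet spaces whose product is not M-separable; see \cite[\S1]{Dow} for these two results. Bardyla, Maesano and Zdomskyy \cite{BMZ} showed that a bad pair is consistent with $\mathrm{MA}+\cc=\aleph_2$.

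The best results known to us for larger continuum are those of Dow \cite{Dow}.
\begin{itemize}
\item If $\bb=\cc$ and there is a tight $\omega^\omega$-gap, then there is a bad pair \cite[Theorem 3.3]{Dow}. This hypothesis is consistent with MA and arbitrarily large $\cc$. So is its failure, by \cite{DowAut}.
\item $\mathrm{MA}(\sigma\text{-linked})$ with arbitrarily large $\cc$ is consistent with there being no bad pair \cite[Theorem 4.1]{Dow}.
\end{itemize}
Dow asked whether $\mathrm{MA}+\cc>\aleph_2$ \emph{implies} that there is a bad pair \cite[Question 1]{Dow}.

\subsection*{New results}
The answer is yes, even for groups.

\begin{main}\label{A}
Assume $\cc>\aleph_2$ and Martin's Axiom for posets with precaliber $\aleph_1$. Then there are countable Boolean topological groups $G_0,G_1$ such that each $G_i$ is $\alpha_1$, all finite powers of each $G_i$ are Fr\'echet, and $G_0\times G_1$ is not M-separable.
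\end{main}

Together with the CH example of \cite{BD1}, this gives the following.

\begin{cor}
If MA holds and the product of any two countable regular Fr\'echet spaces is M-separable, then $\cc=\aleph_2$.
\end{cor}

By the results quoted above, Theorem \ref{A} is not provable with $\cc>\aleph_1$ in place of $\cc>\aleph_2$. Nor is it provable with $\sigma$-centered or $\sigma$-linked posets in place of those with precaliber $\aleph_1$.

We need some notation for the other results. Ideals live on a countably infinite set $N$ and contain all finite sets. For $\mathcal S\subseteq\mathcal P(N)$, let $\mathcal S^\perp$ be the ideal of sets having finite intersection with every member of $\mathcal S$. We call ideals of this form \emph{$\perp$-closed}. An ideal is a \emph{P-ideal} if each of its countable subfamilies has a $\subseteq^*$-upper bound in the ideal.

A set $C$ \emph{separates} families $\A$ and $\B$ \emph{on} $E\subseteq N$ if $(a\cap E)\setminus C$ and $b\cap E\cap C$ are finite for all $a\in\A$ and $b\in\B$. We omit ``on $E$'' when $E=N$. A \emph{$(\kappa,\lambda)$-gap} is a non-separated pair of $\subseteq^*$-increasing sequences $(a_\xi)_{\xi<\kappa}$, $(b_\alpha)_{\alpha<\lambda}$ with all $a_\xi\cap b_\alpha$ finite.

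For $f\in\omega^\omega$ let $f^\downarrow=\{(n,k):k<f(n)\}$. A family of functions $\varphi_f:f^\downarrow\to\omega$ $(f\in\omega^\omega)$ is \emph{coherent} if any two of them disagree at only finitely many points of their common domain. It is \emph{trivial} if some $\varphi:\omega\times\omega\to\omega$ disagrees with each $\varphi_f$ at only finitely many points of $f^\downarrow$.

\begin{main}\label{B}
\leavevmode
\begin{enumerate}
\item If there is a nontrivial coherent family, in particular if there is a tight $\omega^\omega$-gap, then there is a bad pair of $\alpha_1$ spaces.
\item If $\bb=\dd$ and there is a $(\kappa,\bb)$-gap for some regular uncountable $\kappa$, then there is a bad pair.
\end{enumerate}
\end{main}

Part (1) removes both $\bb=\cc$ and tightness from Dow's theorem, and strengthens its conclusion. Part (2), applied to a Hausdorff gap, shows that $\dd=\aleph_1$ gives a bad pair. So does part (1), since $\dd=\aleph_1$ gives a nontrivial coherent family \cite{DSV}. Thus there is a bad pair in the random real model, whereas all the earlier constructions above take place under $\bb=\cc$.

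Both theorems are proved through the following notion.

\begin{definition}
A \emph{diagonal system} consists of P-ideals $\A,\B$ on $N$ and sets $N\supseteq E_0\supseteq E_1\supseteq\cdots$ such that
\begin{itemize}
\item[(D1)] $\A$ and $\B$ are not separated on any $E_n$;
\item[(D2)] $\A$ and $\B$ are separated on every $H\subseteq N$ with $H\subseteq^*E_n$ for all $n$.
\end{itemize}
It is \emph{$\perp$-closed} if $\A$ and $\B$ are.
\end{definition}

For $\alpha_1$ spaces this notion captures the problem exactly. Recall that a space has \emph{countable fan tightness} if, whenever $z\in\bigcap_n\overline{Z_n}$, there are finite $F_n\subseteq Z_n$ with $z\in\overline{\bigcup_nF_n}$.

\begin{main}\label{C}
The following are equivalent in ZFC.
\begin{enumerate}
\item There is a bad pair of $\alpha_1$ spaces.
\item There are two countable Fr\'echet $\alpha_1$ spaces whose product does not have countable fan tightness.
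\item There is a $\perp$-closed diagonal system.
\end{enumerate}
If $\bb=\cc$, they are also equivalent to:
\begin{enumerate}
\item[(4)] There are $\perp$-closed P-ideals $\A,\B$ that are not separated, although any $\A_0\subseteq\A$ and $\B_0\subseteq\B$ of size less than $\cc$ are separated.
\end{enumerate}
\end{main}

We do not know whether every bad pair gives rise to a diagonal system.

\subsection*{Sources of ideas}
Using the sides of a gap as convergent sequences goes back to Nyikos \cite{Ny}. Fr\'echet group topologies on $\fin\omega$ defined by filters were studied by Reznichenko and Sipacheva and by Gruenhage and Szeptycki; see \cite{GS}. Our space $X_\I$ is similar in spirit to Dow's Fr\'echet topology on $\omega^{<\omega}$ \cite{DowPi}. The use of an $\omega_2$-chain and its orthogonal comes from Todor\v{c}evi\'c's proof that OCA implies $\bb=\aleph_2$ \cite{To}. The passage from a coherent family to a gap by taking graphs is also his; see \cite[\S4]{BM}. The poset in Lemma \ref{tower} is a version of the usual poset for splitting a gap; see \cite{Sch}.

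The proofs of Theorems \ref{A}--\ref{C} use only basic facts about $\pp$, $\bb$ and $\dd$, including the following classical one.

\begin{lemma}\label{roth}
If $\mathcal S\subseteq\mathcal P(N)$ and $|\mathcal S|<\bb$, then $\mathcal S^\perp$ is a P-ideal.
\end{lemma}

\begin{proof}
Let $N=\omega$ and $e_i\in\mathcal S^\perp$ for $i\in\omega$. For $S\in\mathcal S$ choose $g_S\in\omega^\omega$ with $e_i\cap S\subseteq g_S(i)$ for all $i$. If $g$ eventually dominates every $g_S$, then $\bigcup_i(e_i\setminus g(i))\in\mathcal S^\perp$.
\end{proof}

\section{A Fr\'echet space from a P-ideal}

Let $\I$ be an ideal on $N$. We identify $N$ with $\omega$, so that $a\setminus m=\{k\in a:k\ge m\}$. Let $X_\I$ be the Boolean group $(\fin\omega,\triangle)$ with the following topology. A set $V$ is open if and only if
\begin{equation}\label{open}
\forall t\in V\ \ \forall a\in\I\ \ \exists m\in\omega\ \ \forall s\in\fin{a\setminus m}\quad t\cup s\in V.
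\end{equation}
If some $m$ works in \eqref{open}, then so does every larger $m$. Hence this is a topology. It does not depend on the identification of $N$ with $\omega$. Put
\[
\F(\I)=\{U\subseteq\omega: a\subseteq^*U\text{ for all }a\in\I\}.
\]
This family contains the cofinite sets and is closed under finite intersections.

\begin{proposition}\label{space}
\leavevmode
\begin{itemize}
\item[(a)] Translations of $X_\I$ are homeomorphisms, and $\fin U$ is open for each $U\in\F(\I)$.
\item[(b)] $X_\I$ is Hausdorff and zero-dimensional.
\item[(c)] If $\I$ is a P-ideal, then $X_\I$ is Fr\'echet.
\item[(d)] If $\I$ is a $\perp$-closed P-ideal, then $X_\I$ is $\alpha_1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $t\cup r\subseteq m$ and $s\cap m=\emptyset$, then $(t\cup s)\triangle r=(t\triangle r)\cup s$. So translation by $r$, which is its own inverse, preserves open sets. To verify \eqref{open} for $\fin U$, take $m$ with $a\setminus m\subseteq U$.

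(b) For each $k$, the sets $\{t:t\cap k=r\}$, $r\subseteq k$, are translates of $\fin{\omega\setminus k}$. They therefore form a partition into clopen sets. These partitions separate points, so $X_\I$ is Hausdorff.

By (a), it remains to find a clopen neighborhood of $\emptyset$ inside a given open $V\ni\emptyset$. Let
\[
V'=\{t: t\cap k\in V\text{ for all }k\in\omega\}.
\]
Then $\emptyset\in V'\subseteq V$, and $V'$ is closed, being an intersection of clopen sets. To see that it is open, let $t\in V'$ and $a\in\I$. Choose $m$ as in \eqref{open} for $V$, with $t\subseteq m$. Let $s\in\fin{a\setminus m}$. Then $(t\cup s)\cap k$ equals $t\cap k$ if $k\le m$, and equals $t\cup(s\cap k)$ if $k>m$. In both cases it lies in $V$. So $t\cup s\in V'$.

(c) For $P\subseteq X_\I$ let
\[
P^*=\{t:\exists a\in\I\ \ \forall m\ \ \exists s\in\fin{a\setminus m}\quad t\cup s\in P\}.
\]
Clearly $P\subseteq P^*$. By \eqref{open}, $P$ is closed if and only if $P^*=P$. Also by \eqref{open}, if $a\in\I$ and $s_m\in\fin{a\setminus m}$, then $t\cup s_m\to t$. So each point of $P^*$ is the limit of a sequence from $P$, and it suffices to prove $P^{**}\subseteq P^*$.

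Let $a\in\I$ witness $t\in P^{**}$. Choose $s_m\in\fin{a\setminus m}$ with $t\cup s_m\in P^*$, and let $a_m\in\I$ witness this. Choose $a'\in\I$ with $a\subseteq a'$ and $a_m\subseteq^*a'$ for all $m$. Given $m$, take $m'\ge m$ with $a_m\setminus m'\subseteq a'$. There is a finite $r\subseteq a_m\setminus m'$ with $t\cup s_m\cup r\in P$. Since $s_m\cup r\subseteq a'\setminus m$, the set $a'$ witnesses $t\in P^*$.

(d) Write $\I=\mathcal S^\perp$. By (a) we may work at $\emptyset$. Let the infinite sets $R_i\subseteq X_\I$ $(i\in\omega)$ converge to $\emptyset$, and put $a_i=\bigcup R_i$. For $S\in\mathcal S$, the set $\fin{\omega\setminus S}$ is a neighborhood of $\emptyset$, so $a_i\cap S$ is finite. Thus $a_i\in\I$.

Choose $a\in\I$ and $m_i\ge i$ with $a_i\setminus m_i\subseteq a$. The set $R_i'=\{s\in R_i:s\cap m_i=\emptyset\}$ is cofinite in $R_i$. For each $m$, the set $\fin{a\setminus m}$ contains $R_i'$ for $i\ge m$ and almost contains $R_i'$ for $i<m$. Hence $\bigcup_iR_i'$ converges to $\emptyset$.
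\end{proof}

\begin{proposition}\label{product}
Let $\A,\B,(E_n)$ be a diagonal system. Then $X_\A\times X_\B$ has dense subsets $D_n$ such that $\bigcup_nF_n$ is closed, discrete and not dense whenever the sets $F_n\subseteq D_n$ are finite. In particular, $X_\A,X_\B$ is a bad pair. Both spaces are $\alpha_1$ if the system is $\perp$-closed.
\end{proposition}

\begin{proof}
Again let $N=\omega$, and put
\[
D_n=\{(s,t): s,t\ne\emptyset\text{ and }\max s=\max t\in E_n\}.
\]

To see that $D_n$ is dense, let $V_0\times V_1$ be an open rectangle containing a point $(s,t)$. By \eqref{open},
\[
U_0=\{k:s\cup\{k\}\in V_0\}\in\F(\A),\qquad U_1=\{k:t\cup\{k\}\in V_1\}\in\F(\B).
\]
If $U_0\cap U_1\cap E_n$ were finite, then $U_0$ would separate $\A$ and $\B$ on $E_n$, contrary to (D1). So there is $k\in U_0\cap U_1\cap E_n$ above all elements of $s\cup t$. Then $(s\cup\{k\},t\cup\{k\})\in D_n\cap(V_0\times V_1)$.

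Now let $F_n\subseteq D_n$ be finite. Put $Z=\bigcup_nF_n$ and $H=\{\max s:(s,t)\in Z\}$. Then $H\subseteq^*E_n$ for all $n$, so by (D2) some $C$ separates $\A$ and $\B$ on $H$. Let
\[
U=\omega\setminus(H\setminus C),\qquad W=\omega\setminus(H\cap C).
\]
Then $U\in\F(\A)$, $W\in\F(\B)$ and $U\cap W\cap H=\emptyset$. Given any point $(s,t)$, choose $m$ with $s\cup t\subseteq m$. By Proposition \ref{space}(a),
\[
O=\{(s\cup s',t\cup t'): s'\in\fin{U\setminus m},\ t'\in\fin{W\setminus m}\}
\]
is a neighborhood of $(s,t)$. Suppose that a point of $O$ other than $(s,t)$ lies in $Z$. The common maximum of its two coordinates is at least $m$, so it belongs to $U\cap W\cap H$, which is impossible. Thus $O\cap Z\subseteq\{(s,t)\}$, and $Z$ is closed and discrete. It omits $(\emptyset,\emptyset)$, so it is not dense. The remaining assertions follow from Proposition \ref{space}.
\end{proof}

\section{Constructing diagonal systems: proof of Theorem \ref{B}}

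\subsection{From coherent families}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $(\varphi_f)$ be a nontrivial coherent family. Put
\[
N=\omega\times\omega\times\omega,\qquad L_n=\{n\}\times\omega\times\omega,\qquad E_n=\bigcup_{i\ge n}L_i,
\]
and $\mathcal L=\{L_n:n\in\omega\}$. Let $\Gamma_f\subseteq N$ be the graph of $\varphi_f$, and define
\[
\A=\{a\subseteq N:a\subseteq^*\Gamma_f\text{ for some }f\},\qquad \B=(\mathcal L\cup\A)^\perp .
\]
Every $e\in\mathcal L^\perp$ is contained in $f^\downarrow\times\omega$ for some $f$. By coherence,
\begin{equation}\label{coh}
\text{if $e\in\mathcal L^\perp$ and $e\subseteq f^\downarrow\times\omega$, then $e\setminus\Gamma_f\in\B$.}
\end{equation}
By Proposition \ref{product}, it suffices to check that $\A,\B,(E_n)$ is a $\perp$-closed diagonal system.

If $f\le^*g$ then $\Gamma_f\subseteq^*\Gamma_g$, so $\A$ is a P-ideal. Given $b_i\in\B$ $(i\in\omega)$, the set $e=\bigcup_i(b_i\cap E_i)$ is in $\mathcal L^\perp$ and almost contains each $b_i$. For $f$ as in \eqref{coh}, the set $e\setminus\Gamma_f\in\B$ still almost contains each $b_i$. So $\B$ is a P-ideal.

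The ideal $\B$ is $\perp$-closed by definition. Clearly $\A\subseteq(\mathcal L\cup\B)^\perp$. Conversely, if $e\in(\mathcal L\cup\B)^\perp$ and $f$ is as in \eqref{coh}, then $e\setminus\Gamma_f$ is finite. So $\A=(\mathcal L\cup\B)^\perp$.

For (D2), let $H\subseteq^*E_n$ for all $n$. Then $H\in\mathcal L^\perp$, so $H\setminus\Gamma_f\in\B$ for some $f$. Hence $\Gamma_f$ separates $\A$ and $\B$ on $H$.

For (D1), suppose that $C$ separates $\A$ and $\B$ on $E_n$. For $p\in\omega\times\omega$, let $\varphi(p)$ be the least $j$ with $(p,j)\in C\cap E_n$, or $0$ if there is none. Fix $f$. Since $\Gamma_f\subseteq^*C\cap E_n$, the set $e=\{(p,\varphi(p)):p\in f^\downarrow\}$ is also almost contained in $C\cap E_n$. By \eqref{coh}, $e\setminus\Gamma_f\in\B$, so $e\setminus\Gamma_f$ is finite. Thus $\varphi$ trivializes the family, a contradiction.

Finally, a tight $\omega^\omega$-gap \cite[Definition 3.1]{Dow} provides decompositions $f^\downarrow=a_f\cup b_f$ with the following two properties. All intersections $a_f\cap b_g$ are finite. Every $S\subseteq\omega\times\omega$ with infinitely many infinite vertical sections has infinite intersection with both $a_f$ and $b_f$ for some $f$.

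By the first property, the characteristic functions $\varphi_f:f^\downarrow\to2$ of the sets $a_f$ form a coherent family. Suppose that $\varphi$ trivializes it. Then $\varphi^{-1}(1)$ is almost disjoint from all $b_f$, and its complement is almost disjoint from all $a_f$. One of these two sets violates the second property. So the family is nontrivial.
\end{proof}

\subsection{From long gaps}

Say that $(C_\alpha)_{\alpha<\lambda}$ \emph{eventually separates} $\A$ and $\B$ if, for all $a\in\A$ and $b\in\B$, the sets $a\setminus C_\alpha$ and $b\cap C_\alpha$ are finite for all sufficiently large $\alpha<\lambda$.

Assume $\bb=\dd$, and fix a dominating family $\{f_\alpha:\alpha<\bb\}$. Let
\[
N=\{(n,k)\in\omega\times\omega:n\le k\},\qquad E_n=\{(i,k)\in N:i\ge n\},
\]
and let $\pi:N\to\omega$ be the finite-to-one map $\pi(n,k)=k$. Given ideals $\A,\B$ on $\omega$ and sets $C_\alpha\subseteq\omega$ $(\alpha<\bb)$, put $H_\alpha=N\cap f_\alpha^\downarrow$ and $K_\alpha=H_\alpha\cap\pi^{-1}[C_\alpha]$. Define
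\begin{align*}
\widehat\A&=\{e\subseteq N:\pi[e]\in\A\}\cap\{H_\alpha\setminus K_\alpha:\alpha<\bb\}^\perp,\\
\widehat\B&=\{e\subseteq N:\pi[e]\in\B\}\cap\{K_\alpha:\alpha<\bb\}^\perp.
\end{align*}

\begin{proposition}[$\bb=\dd$]\label{lift}
Suppose that the P-ideals $\A,\B$ are not separated but are eventually separated by $(C_\alpha)_{\alpha<\bb}$. Then $\widehat\A,\widehat\B,(E_n)$ is a diagonal system. It is $\perp$-closed if $\A$ and $\B$ are.
\end{proposition}

\begin{proof}
Let $e_i\in\widehat\A$ for $i\in\omega$. Choose $a\in\A$ almost containing every $\pi[e_i]$. Since $\pi$ is finite-to-one, $e_i\subseteq^*\pi^{-1}[a]$. Choose $\beta<\bb$ with $a\subseteq^*C_\alpha$ for all $\alpha\ge\beta$. By Lemma \ref{roth} there is
\[
e\in\{H_\alpha\setminus K_\alpha:\alpha<\beta\}^\perp
\]
almost containing every $e_i$. We may assume $e\subseteq\pi^{-1}[a]$. For $\alpha\ge\beta$, the set $e\cap(H_\alpha\setminus K_\alpha)$ is contained in the finite set $\pi^{-1}[a\setminus C_\alpha]$. So $e\in\widehat\A$, and $\widehat\A$ is a P-ideal. The same argument, with $\omega\setminus C_\alpha$ in place of $C_\alpha$, applies to $\widehat\B$.

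For (D1), note that each $H_\alpha$ meets $\{n\}\times\omega$ in a finite set. Hence $\{n\}\times(a\setminus n)\in\widehat\A$ for $a\in\A$, and $\{n\}\times(b\setminus n)\in\widehat\B$ for $b\in\B$. If $C$ separated $\widehat\A$ and $\widehat\B$ on $E_n$, then $\{k:(n,k)\in C\}$ would separate $\A$ and $\B$.

For (D2), let $H\subseteq^*E_n$ for all $n$. All vertical sections of $H$ are finite, so $H\subseteq^*H_\alpha$ for some $\alpha$. Then $K_\alpha$ separates $\widehat\A$ and $\widehat\B$ on $H$.

Finally, if $\A=\mathcal S^\perp$, then $\{e:\pi[e]\in\A\}=\{\pi^{-1}[S]:S\in\mathcal S\}^\perp$. So $\widehat\A$ is $\perp$-closed. The same holds for $\widehat\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $(a_\xi)_{\xi<\kappa}$, $(b_\alpha)_{\alpha<\bb}$ be a gap. Its two sides generate P-ideals, because $\kappa$ and $\bb$ have uncountable cofinality. These ideals are not separated, but the sets $C_\alpha=\omega\setminus b_\alpha$ eventually separate them. Apply Propositions \ref{lift} and \ref{product}.
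\end{proof}

\section{Martin's Axiom: proof of Theorem \ref{A}}

A poset has \emph{precaliber $\aleph_1$} if for any conditions $q_i$ $(i<\omega_1)$ there is an uncountable $M\subseteq\omega_1$ such that any finitely many $q_i$ with $i\in M$ have a common extension. Such posets are ccc, and they include the $\sigma$-centered posets.

Throughout this section we assume the hypotheses of Theorem \ref{A}. In particular,
\[
\aleph_2<\pp=\bb=\dd=\cc,
\]
and $\cc$ is regular. Fix sets $T_\xi\subseteq\omega$ $(\xi<\omega_2)$ such that $T_\xi\subseteq^*T_\eta$ and $T_\eta\setminus T_\xi$ is infinite whenever $\xi<\eta$. Such a chain exists because $\pp\ge\aleph_2$. Let
\[
\A=\{a\subseteq\omega:a\subseteq^*T_\xi\text{ for some }\xi\},\qquad\B=\A^\perp .
\]

\begin{lemma}\label{tower}
\leavevmode
\begin{itemize}
\item[(a)] $\A=\B^\perp$, and $\A$ and $\B$ are not separated.
\item[(b)] Every $\B_0\subseteq\B$ of size less than $\cc$ has a $\subseteq^*$-upper bound in $\B$.
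\end{itemize}
\end{lemma}

\begin{proof}
(a) If $x\notin\A$, the sets $x\setminus T_\xi$ are infinite and $\subseteq^*$-decreasing. Since $\pp>\aleph_2$, they have an infinite pseudointersection contained in $x$, and this set belongs to $\B$. Hence $\A=\B^\perp$. A set separating $\A$ and $\B$ would therefore be almost contained in some $T_\xi$. But then it could not almost contain $T_{\xi+1}$.

(b) Consider the poset of pairs $(a,b)\in\A\times\B$ with $a\cap b=\emptyset$, where extension is enlargement of both coordinates. Given conditions $(a_i,b_i)$ for $i<\omega_1$, choose $\eta<\omega_2$ with $a_i\subseteq^*T_\eta$ for all $i$. Each set $a_i\cup(T_\eta\setminus b_i)$ is disjoint from $b_i$ and differs finitely from $T_\eta$. So for uncountably many $i$ it is the same set $a$. For any such indices $i_1,\dots,i_k$, the pair $(a,b_{i_1}\cup\dots\cup b_{i_k})$ is a common extension. Thus the poset has precaliber $\aleph_1$.

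For each $\xi<\omega_2$, the conditions with $T_\xi\subseteq^*a$ are dense, since we may add $T_\xi\setminus b$ to $a$. For each $e\in\B_0$, the conditions with $e\subseteq^*b$ are dense, since we may add $e\setminus a$ to $b$. Take a filter meeting these fewer than $\cc$ dense sets. The union of its second coordinates almost contains every member of $\B_0$. It is disjoint from all first coordinates in the filter, so it belongs to $\B$.
\end{proof}

Thus $\A$ and $\B$ are non-separated $\perp$-closed P-ideals. By (b), a recursion of length $\cc$ gives a $\subseteq^*$-increasing cofinal sequence $(b_\alpha)_{\alpha<\cc}$ in $\B$. The sets $C_\alpha=\omega\setminus b_\alpha$ eventually separate $\A$ and $\B$. Let $\I=\widehat\A$ and $\J=\widehat\B$ be the ideals of Proposition \ref{lift}. By Proposition \ref{product}, $X_\I,X_\J$ is a bad pair of $\alpha_1$ spaces. This already answers Dow's question.

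We now show that these two spaces are topological groups. Put $S_\xi=\pi^{-1}[T_\xi]$. Every member of $\A$ is almost contained in every $C_\alpha$, so
\begin{align*}
\I&=\{e\subseteq N:e\subseteq^*S_\xi\text{ for some }\xi<\omega_2\},\\
\J&=\bigl(\{S_\xi:\xi<\omega_2\}\cup\{K_\alpha:\alpha<\cc\}\bigr)^\perp,
\end{align*}
where $K_\alpha=H_\alpha\setminus\pi^{-1}[b_\alpha]$. As before, the notation $e\setminus m$ refers to a fixed identification of $N$ with $\omega$.

\begin{lemma}\label{groupI}
Every open $V\ni\emptyset$ in $X_\I$ contains $\fin U$ for some $U\in\F(\I)$.
\end{lemma}

\begin{proof}
Call $q\subseteq N$ \emph{safe} if $\fin q\subseteq V$. Subsets of safe sets are safe. Let
\[
Q=\{q\in\I:\text{for every $a\in\I$ there is $m$ such that $q\cup(a\setminus m)$ is safe}\},
\]
with larger sets being stronger conditions. Every member of $Q$ is safe, and $\emptyset\in Q$ by \eqref{open}.

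\smallskip\noindent
\emph{Claim. If $q\in Q$ and $\xi<\omega_2$, then $q\cup(S_\xi\setminus m)\in Q$ for some $m$.}
\smallskip

For each $\eta\in[\xi,\omega_2)$, choose $m_\eta$ so large that $q\cup(S_\eta\setminus m_\eta)$ is safe and $S_\xi\setminus m_\eta\subseteq S_\eta$. Some $m$ equals $m_\eta$ for cofinally many $\eta$. Given $a\in\I$, choose such an $\eta$ with $a\subseteq^*S_\eta$, and choose $m'$ with $a\setminus m'\subseteq S_\eta\setminus m$. Then
\[
q\cup(S_\xi\setminus m)\cup(a\setminus m')\subseteq q\cup(S_\eta\setminus m),
\]
and the right side is safe. This proves the claim.

\smallskip
Given $q_i\in Q$ for $i<\omega_1$, choose $\eta$ with $q_i\subseteq^*S_\eta$ for all $i$. By the claim, each $q_i$ has an extension that differs finitely from $S_\eta$. There are only countably many such sets, so uncountably many $q_i$ have a single common extension. Thus $Q$ has precaliber $\aleph_1$.

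By the claim again, the $\aleph_2$ sets $\{q\in Q:S_\xi\subseteq^*q\}$ are dense. Let $U$ be the union of a filter meeting all of them. Then $U\in\F(\I)$. Each finite subset of $U$ is contained in a member of the filter, and hence belongs to $V$.
\end{proof}

\begin{lemma}\label{groupJ}
Every open $V\ni\emptyset$ in $X_\J$ contains $\fin W$ for some $W\in\F(\J)$.
\end{lemma}

\begin{proof}
Let $P=\fin N\setminus V$. Call $Z\subseteq N$ \emph{large} if $P\cap\fin{Z\setminus m}\ne\emptyset$ for every $m$. Any set that almost contains a large set is large. By \eqref{open}, no member of $\J$ is large. We shall use the following observation twice.
\begin{itemize}
\item[$(\dagger)$] A nonempty family of fewer than $\cc$ large sets that is closed under finite intersections has a large pseudointersection.
\end{itemize}
Indeed, consider the sets $P\cap\fin{Z\setminus m}$, for $Z$ in the family and $m\in\omega$. They form a filter base on the countable set $P$, and they are infinite because $\emptyset\notin P$. As $\pp=\cc$, they have an infinite pseudointersection $R\subseteq P$. Then $\bigcup R$ is large and is almost contained in each $Z$.

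For $\delta\le\cc$, let $\W_\delta$ consist of the complements in $N$ of finite unions of singletons, sets $S_\xi$ $(\xi<\omega_2)$, and sets $K_\alpha$ $(\alpha<\delta)$. Then $\W_\cc\subseteq\F(\J)$, and $|\W_\delta|<\cc$ for $\delta<\cc$. Suppose the lemma fails for $V$. Then every member of $\W_\cc$ is large.

Fix $W\in\W_\cc$. Applying $(\dagger)$ to $\{W\cap W':W'\in\W_0\}$ gives a large $Z\subseteq^*W$ that is almost disjoint from every $S_\xi$. Then $\pi[Z]\in\B$, so $\pi[Z]\subseteq^*b_{\beta(W)}$ for some $\beta(W)<\cc$. It follows that $W\cap\pi^{-1}[b_\delta]$ is large whenever $\beta(W)\le\delta<\cc$.

Since $\cc$ is regular, there are $\delta_0<\delta_1<\dots<\cc$ with $\beta(W)<\delta_{n+1}$ for all $W\in\W_{\delta_n}$. Let $\delta=\sup_n\delta_n<\cc$. Then $\beta(W)<\delta$ for every $W\in\W_\delta$. So $(\dagger)$ gives a large pseudointersection $Z$ of
\[
\{W\cap\pi^{-1}[b_\delta]:W\in\W_\delta\}.
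\]
This $Z$ is almost disjoint from every $S_\xi$ and from $K_\alpha$ for $\alpha<\delta$. For $\alpha\ge\delta$ we have $Z\subseteq^*\pi^{-1}[b_\delta]\subseteq^*\pi^{-1}[b_\alpha]$, so $Z$ is again almost disjoint from $K_\alpha$. Thus $Z$ is a large member of $\J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $G_0=X_\I$ and $G_1=X_\J$. We have seen that they form a bad pair of $\alpha_1$ spaces. By Proposition \ref{space}(a) and Lemmas \ref{groupI} and \ref{groupJ}, the topology of each $G_i$ is translation invariant and has a base at $\emptyset$ consisting of subgroups of the form $\fin U$. Hence each $G_i$ is a topological group.

It remains to check that $G_i^k$ is Fr\'echet at its identity. Note that $(s_1,\dots,s_k)\in(\fin U)^k$ if and only if $s_1\cup\dots\cup s_k\in\fin U$. So if the identity is in the closure of $P\subseteq G_i^k$, then $\emptyset$ is in the closure of
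\[
\{s_1\cup\dots\cup s_k:(s_1,\dots,s_k)\in P\}.
\]
Some sequence of these unions converges to $\emptyset$, and the corresponding tuples converge to the identity.
\end{proof}

\section{The characterization: proof of Theorem \ref{C}}

The implication (3)$\Rightarrow$(1) is Proposition \ref{product}.

\subsection*{(1)$\Rightarrow$(2)}
A countable space with countable fan tightness is M-separable. Indeed, given dense sets $D_n$, split $\omega$ into infinite pieces indexed by the points of the space. Then apply fan tightness at each point to the sets $D_n$ with $n$ in its piece.

\subsection*{(2)$\Rightarrow$(3)}
Let $X,Y$ be countable Fr\'echet $\alpha_1$ spaces. Suppose that $z=(x,y)$ and sets $Z_n\subseteq X\times Y$ witness the failure of countable fan tightness. Then $z\notin Z_n$ for all $n$. By removing a finite set from each $Z_n$, we may assume that each point lies in only finitely many $Z_n$.

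Put $E_n=\bigcup_{i\ge n}Z_i$ and $N=E_0$. Then $z\in\overline{E_n}$ for all $n$. If $H\subseteq N$ is almost contained in every $E_n$, then $H$ is the union of the finite sets $(H\cap Z_n)\setminus E_{n+1}$, so $z\notin\overline H$. Define
\begin{align*}
\A&=\{N\setminus(U\times Y):U\text{ is a neighborhood of }x\}^\perp,\\
\B&=\{N\setminus(X\times W):W\text{ is a neighborhood of }y\}^\perp.
\end{align*}
Let $p:X\times Y\to X$ be the projection.

We check that $\A$ is a P-ideal; the case of $\B$ is symmetric. A set $e\subseteq N$ is in $\A$ exactly when $e\cap p^{-1}(x')$ is finite for all $x'\ne x$ and $p[e]$ is almost contained in every neighborhood of $x$. Let $e_i\in\A$ for $i\in\omega$. By $\alpha_1$, there is a set $S\subseteq X$ that almost contains every $p[e_i]$ and is almost contained in every neighborhood of $x$. Write $X\setminus\{x\}$ as an increasing union of finite sets $X_i$, and let
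\[
e=\bigcup_i\bigl(e_i\cap p^{-1}[\{x\}\cup(S\setminus X_i)]\bigr).
\]
The $i$th term is cofinite in $e_i$. For $x'\ne x$, only finitely many terms meet $p^{-1}(x')$, and $p[e]\subseteq S\cup\{x\}$. Hence $e\in\A$, as required.

To obtain (D1) and (D2), it now suffices to show that, for $E\subseteq N$,
\[
\text{$\A$ and $\B$ are separated on $E$}\iff z\notin\overline E.
\]
If a neighborhood $U\times W$ of $z$ misses $E$, then $N\cap(U\times Y)$ separates $\A$ and $\B$ on $E$.

For the converse, we first note that every $R\subseteq N$ with $z\in\overline R$ contains an infinite member of $\A$. If $R\cap p^{-1}(x)$ is infinite, take that set. Otherwise, since $z\notin R$, the point $x$ is in the closure of $p[R]\setminus\{x\}$. Choose a sequence of distinct points of that set converging to $x$, and choose one preimage in $R$ for each. By symmetry, $R$ also contains an infinite member of $\B$. So if $C$ separates $\A$ and $\B$ on $E$, then $z$ lies in the closure of neither $E\setminus C$ nor $E\cap C$. Hence $z\notin\overline E$.

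\subsection*{(4)$\Rightarrow$(3), assuming $\bb=\cc$}
Enumerate $\A$ and $\B$ in type $\cc$, allowing repetitions. Let $C_\alpha$ separate the members with index below $\alpha$. Then $(C_\alpha)_{\alpha<\cc}$ eventually separates $\A$ and $\B$, and Proposition \ref{lift} applies.

\subsection*{(3)$\Rightarrow$(4), assuming $\bb=\cc$}
Let $\A,\B,(E_n)$ be a $\perp$-closed diagonal system, and let $\mathcal H=\{N\setminus E_n:n\in\omega\}^\perp$. Every $\mathcal S\subseteq\mathcal H$ of size less than $\bb$ has a $\subseteq^*$-upper bound in $\mathcal H$. Indeed, by Lemma \ref{roth} some $e\in\mathcal S^\perp$ almost contains every $N\setminus E_n$, and $N\setminus e$ is such a bound.

So $\A'=\A\cap\mathcal H$ and $\B'=\B\cap\mathcal H$ are $\perp$-closed P-ideals. Any two subfamilies of $\A'$ and $\B'$ of size less than $\cc$ are bounded by a single $H\in\mathcal H$. By (D2) some $C$ separates $\A$ and $\B$ on $H$, and then $C\cap H$ separates the subfamilies.

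Suppose that some $C$ separates $\A'$ and $\B'$. By (D1), for each $n$, either $E_n\setminus C$ contains an infinite member of $\A$ or $E_n\cap C$ contains an infinite member of $\B$. Since the $E_n$ decrease, one of these alternatives holds for all $n$. By symmetry, suppose that there are infinite $a_n\in\A$ with $a_n\subseteq E_n\setminus C$. Choose $a\in\A$ almost containing every $a_n$, and choose distinct points $k_n\in a\cap a_n$. Then $\{k_n:n\in\omega\}$ is an infinite member of $\A'$ disjoint from $C$, a contradiction. Thus $\A'$ and $\B'$ witness (4). \qed

\end{document}
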